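# An H-Theorem for Tapping and the Edwards Distribution of Inherent States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive Edwards' distribution from the thermal tap dynamics, for lattice models in any dimension whose elementary moves change the energy by at least $\Delta$. The derivation rests on an H-theorem with an error of second order in $\delta=e^{-\Delta/T_\Gamma}$, where $T_\Gamma$ is the tap amplitude. It is uniform in the system size and does not assume equilibration during a tap. Stable local patterns separated by a barrier $h$ obey Boltzmann's relation, with $T_{conf}=T_\Gamma$, up to a squared error of order $\delta^2e^{h/T_\Gamma}$. This order is optimal. Gentle taps of any fixed duration therefore give Edwards' weights across barriers lower than $2\Delta$, and can fail to do so at $2\Delta$.

---

Edwards proposed that a gently driven packing of grains samples its mechanically stable configurations with weights of equilibrium form [1]. Coniglio and Nicodemi [2] recast this proposal in the language of glasses [3]. They called the stable configurations *inherent states* and modelled a tap by raising a bath temperature from zero to $T_\Gamma$ for a time $\tau$. They postulated a stationary Gibbs law at a configurational temperature $T_{conf}$, as a hypothesis to be judged by its consequences. The obstacle to a proof is that the quench ending each tap breaks detailed balance, so the stationary distribution is not known in advance.

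The hypothesis has since been tested in many simulations and experiments [4–6]. In lattice models it is often accurate for weak thermal taps and deteriorates for strong ones [7–9]. Lefèvre conjectured that it holds generally when the driving is weak enough to keep defects apart [8]. The closest analytical results are those of Brey, Prados and Sánchez-Rey [10,11]. For particular one-dimensional models they kept the processes of lowest order in the tap strength and found a canonical steady state for the resulting master equation. The neglected terms were not estimated, although in a large system they occur somewhere in every tap. We know of no derivation for a general interacting model with errors controlled in the thermodynamic limit.

In this Letter we give such a derivation for the protocol of Ref. [2], and we find the barrier height at which the hypothesis can break down. The proof uses Holley's idea of monitoring a free energy [12], with a time-dependent reference measure as in Yau's method [13]. The new ingredient is a reference measure for which the heating and the quench cancel to first order, even in the presence of avalanches.

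Consider finitely many sites, each with finitely many states. A *move* $i$ consists of a set of sites, its *window*, and two patterns on that window, called upper and lower. Replacing the upper pattern by the lower one decreases the energy $E$ by $\Delta_i\ge\Delta>0$. The configuration space is closed under the moves, in both directions, and connected by them. Interactions, hard cores and kinetic constraints are included by taking the windows large enough. Examples are the Tetris model with non-rotating grains [14], the facilitated spin model [15] and lattice parking-lot models.

Two moves are *adjacent* if their windows intersect, and $d(i,k)$ is the corresponding graph distance. There are $N$ moves, each adjacent to at most $z$ moves, itself included. We write $A(x)$ for the set of moves whose upper pattern is present in the configuration $x$, and call these moves *unstable*. The set $V(x)$ contains the moves whose lower pattern is present. The inherent states $r$ are those with $A(r)=\emptyset$.

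Put $\beta=1/T_\Gamma$, $\delta_i=e^{-\beta\Delta_i}$ and $\delta=e^{-\beta\Delta}$. During a tap each $i\in A(x)$ fires downwards at a rate $c_i\in[c,1]$, with $c>0$, and each $i\in V(x)$ fires upwards at rate $c_i\delta_i$. After a time $\tau$ the upward rates are switched off and the system falls into an inherent state. Any inherent state can follow any other, so the sequence of taps has a unique stationary distribution $\pi$, which gives the time averages.

Let $\mu\propto e^{-\beta E}$ be the Gibbs distribution on all configurations. Its normalized restriction $\nu$ to the inherent states is Edwards' distribution with $T_{conf}=T_\Gamma$. The rate at which excitations are created is

$$w(x)=\sum_{i\in V(x)}c_i\delta_i,\qquad B(p)=\langle w\rangle_p\le N\delta, \tag{1}$$

and we abbreviate $B=B(\pi)$. Throughout, $C$ denotes constants depending only on $c$ and $z$, and $\delta$ is below a threshold depending only on $c$ and $z$.

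To compare $\pi$ with $\nu$ we use *rearrangements*. A rearrangement consists of a region $\Lambda$, two patterns $\xi,\xi'$ on it, and a sequence of firings that turns $\xi$ into $\xi'$. The region must contain the windows of all moves adjacent to those of the sequence, and none of these moves may be unstable in $\xi$ or $\xi'$. We orient it so that the energy released, $\varepsilon=E(\xi)-E(\xi')$, is non-negative. Its *barrier* is the highest energy along the sequence, measured from $\xi$. Edwards' hypothesis predicts $\pi(\xi)=e^{-\beta\varepsilon}\pi(\xi')$.

A family of rearrangements has *complexity* $M$ if each sequence has at most $M$ steps, each region meets at most $M$ windows, and each window meets the regions of at most $M$ members. The translates of one rearrangement are the typical example. Our main result is the following.

*For every $\tau\ge1$, every family of complexity $M$ with barriers at most $h$, and every $s$ with $1\le s\le\min(\tau,1/\delta)$,*

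$$\sum_{\rm family}\Big[\sqrt{\pi(\xi)}-e^{-\beta\varepsilon/2}\sqrt{\pi(\xi')}\Big]^2\le C_M\,\delta B\left(\frac{e^{\beta h}}{s}+s^2\right), \tag{2}$$

*where $C_M$ depends only on $c$, $z$ and $M$.*

A fixed $\tau<1$ is covered by changing the unit of time, which only changes $c$. With $s=1$, the right side divided by $N$ is at most $2C_M\delta^2e^{\beta h}$. This vanishes as $\delta\to0$ whenever $h/\Delta$ stays bounded by a number smaller than $2$, whatever the duration and the size. Longer taps extend the range to $e^{\beta h}\ll\delta^{-2}\min(\tau,1/\delta)$.

For a translation-invariant model on tori, let $\delta\to0$ and $N\to\infty$ in any manner, with $\beta\varepsilon\to\varepsilon^*$. Every local limit $\pi^*$ then satisfies $\pi^*(\xi)=e^{-\varepsilon^*}\pi^*(\xi')$ for the rearrangements in that range, and $\Lambda$ can be enlarged at will. If all local changes of an inherent state can be made in this way, these are the equations defining a Gibbs state of Edwards' ensemble. No absence of phase transitions is required.

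We obtain eq. (2) from an H-theorem. Let $D(p|q)=\sum p\ln(p/q)$, so that $D(p|\nu)$ is $\beta$ times the excess Edwards free energy of $p$.

*If one tap of any duration turns the distribution $p$ on inherent states into $p'$, then*

$$\mathcal H(p')\le\mathcal H(p)-\tfrac12\Phi+C\delta\,[B(p)+B(p')],\qquad \mathcal H(p)=D(p|\nu)-\langle G\rangle_p. \tag{3}$$

Here $\Phi\ge0$ is the dissipation defined in eq. (6). The function $G$, defined in eq. (13), does not depend on $p$ and satisfies $0\le G\le w/c$.

To prove eq. (3), let $\alpha_t$ be the distribution at time $t$ of the tap, with $\alpha_0=p$. An isolated excitation with decay rate $\lambda$ has by then reached about a fraction $1-e^{-\lambda t}$ of its equilibrium population. We build this delay into the free energy by setting

$$\lambda_i(x)=\sum_{k\in A(x),\ d(i,k)\le2}c_k,\qquad U_t(x)=\sum_{i\in A(x)}\frac{c_i}{\lambda_i(x)}\,u\big(t\lambda_i(x)\big), \tag{4}$$

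where $u(v)=-\ln(1-e^{-v})$. Define $F(t)=D(\alpha_t|\mu)+\langle U_t\rangle_{\alpha_t}$. Unstable configurations have probability $O(t)$, so $F(0^+)=D(p|\mu)$.

A *link* is a pair $(x,i)$ with $i\in V(x)$. Its upper end $y$ is obtained from $x$ by firing $i$ upwards. To each link we attach the fluxes $a=\alpha_t(y)c_i$ and $b=\alpha_t(x)c_i\delta_i$, and the number $\psi=U_t(y)-U_t(x)$. Since $\mu(y)=\delta_i\mu(x)$, the master equation gives

$$-F'(t)=\sum_{\rm links}\left[(a-b)\Big(\ln\frac ab+\psi\Big)+\frac{a}{e^{t\lambda_i(y)}-1}\right]. \tag{5}$$

The last term comes from $\partial_tU_t$. A firing of $i$ changes $A$ only among moves adjacent to $i$. It therefore changes only the terms of $U_t$ within distance $3$ of $i$, and $|\psi|\le z^3u(ct)$.

Call the link *isolated* if $A(x)$ contains no move within distance $3$ of $i$, and *crowded* otherwise. On an isolated link the newly unstable moves are within distance $2$ of each other and at distance at least $3$ from $A(x)$. They share one value $\lambda=\lambda_i(y)$, equal to the sum of their rates, and hence $\psi=u(t\lambda)>0$. We define

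$$\sigma=\begin{cases}(\sqrt{ae^{\psi}}-\sqrt b)^2&\text{isolated link},\\ (\sqrt a-\sqrt b)^2&\text{crowded link},\end{cases}\qquad J_t=\sum_{\rm links}\sigma,\qquad \Phi=\int_0^\tau J_t\,dt. \tag{6}$$

The integral is finite because $ae^\psi$ stays bounded on isolated links as $t\to0$.

We first need some flux estimates. Put $B_t=\sum b=\langle w\rangle_{\alpha_t}$, so that $B_0=B(p)$. On every link $a\le2b+2\sigma$. Since $c\langle|A|\rangle_{\alpha_t}\le\sum a$,

$$\sum_{\rm crowded}b\le z^3\delta\,\langle|A|\rangle_{\alpha_t}\le C\delta\,(B_t+J_t). \tag{7}$$

Let $n_t$ be the mean number of firings up to time $t$. Then $n_t'=\sum(a+b)\le3B_t+2J_t$, and each firing changes $w$ by at most $z\delta$. Gronwall's inequality gives

$$B_t\le B_0+z\delta n_t,\qquad n_t\le(3B_0t+2\Phi)\,e^{3z\delta t}. \tag{8}$$

For $3z\delta\le c/2$ it follows that

$$\int_0^\tau e^{-ct}(n_t+B_t)\,dt\le C(B_0+\Phi). \tag{9}$$

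Each firing also changes the total firing rate by at most $z$. Thus $n_t'\le B_0+zn_t$, and $n_t\le CB_0t$ for $t\le1$.

We now estimate the bracket in eq. (5). On an isolated link put $\theta=1-e^{-t\lambda}=e^{-\psi}$ and $\tilde a=a/\theta$. The bracket is the left side of

$$\theta\tilde a\ln\frac{\tilde a}{b}+b\ln\frac{b}{\tilde a}+\tilde a-a\ \ge\ \sigma+b\,e^{-t\lambda}. \tag{10}$$

The inequality follows by using $\ln v\ge1-1/v$ in the first term and $\ln v\ge2-2/\sqrt v$ in the second. On a crowded link we drop the last term of the bracket and use

$$(a-b)\Big(\ln\frac ab+\psi\Big)\ge\sigma-3b|\psi|e^{\psi_-},\qquad \psi_-=\max(-\psi,0). \tag{11}$$

Indeed, if $a>be^{1+\psi_-}$, the left side is at least $a-b\ge\sigma$. Otherwise $|a-b|\le3be^{\psi_-}$, while always $(a-b)\ln(a/b)\ge\sigma$. Summing over links,

$$-F'(t)\ge J_t+\langle\gamma_t\rangle_{\alpha_t}-R_t,\qquad R_t=3\sum_{\rm crowded}b|\psi|e^{\psi_-}, \tag{12}$$

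where $\gamma_t(x)$ is the sum of $c_i\delta_ie^{-t\lambda_i(y)}$ over the isolated links $(x,i)$.

All links rising from an inherent state are isolated. Writing $r^i$ for the upper end of $(r,i)$, we define

$$G(r)=\int_0^\tau\gamma_t(r)\,dt=\sum_{i\in V(r)}\delta_i\,\frac{c_i}{\lambda_i(r^i)}\Big(1-e^{-\tau\lambda_i(r^i)}\Big). \tag{13}$$

A firing affects only the terms of $\gamma_t$ within distance $4$ of it, and each term lies in $[0,\delta e^{-ct}]$. Hence $\langle\gamma_t\rangle_{\alpha_t}\ge\langle\gamma_t\rangle_p-z^4\delta e^{-ct}n_t$. By eq. (9),

$$\int_0^\tau\langle\gamma_t\rangle_{\alpha_t}dt\ge\langle G\rangle_p-C\delta(B_0+\Phi). \tag{14}$$

It remains to bound $R_t$. For $t\ge1$ we have $|\psi|\le Ce^{-ct}$, so by eqs. (7) and (9) these times contribute at most $C\delta(B_0+\Phi)$ to $\int R_t\,dt$.

For $t\le1$ the factor $e^{\psi_-}$ can be large. Let $\ell_i\le z^4$ be the number of distinct moves within distance $4$ of $i$ that have fired by time $t$. The tap starts from an inherent state, so every unstable move is adjacent to a move that has fired. In particular, a crowded link requires $\ell_i\ge1$.

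The unstable moves $k$ adjacent to one given move are within distance $2$ of each other, so their weights $c_k/\lambda_k$ add up to at most $1$. Consequently $\psi_-\le\ell_i\,u(ct)$, and $e^{\psi_-}\le[2/(ct)]^{\ell_i}$. Every move fires at rate at most $1$, so the strong Markov property gives

$${\rm Prob}(\ell_i\ge\ell)\le(z^4t)^{\ell-1}\,{\rm Prob}(\ell_i\ge1).$$

Also $\sum_i{\rm Prob}(\ell_i\ge1)\le z^4n_t\le CB_0t$. The powers of $t$ cancel, leaving $R_t\le C\delta B_0\,u(ct)$, which is integrable at $t=0$.

Integrating eq. (12) and taking $\delta$ small enough to absorb $C\delta\Phi$ into $\Phi/2$, we obtain the balance for the heating stage:

$$F(\tau)\le D(p|\mu)-\langle G\rangle_p-\tfrac12\Phi+C\delta B(p). \tag{15}$$

We turn to the quench. Let $Q(y,r)$ be the probability of falling from $y$ into $r$, and introduce the basin sum

$$Z(r)=\sum_y e^{-\beta[E(y)-E(r)]-U_\tau(y)}\,Q(y,r).$$

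The kernel $Q$ maps $\alpha_\tau$ to $p'$ and $\mu e^{-U_\tau}$ to $\mu Z$. The log-sum inequality therefore gives

$$D(p'|\mu)\le F(\tau)+\langle\ln Z\rangle_{p'}. \tag{16}$$

We bound $Z$ by a polymer decomposition of the usual kind [16]. Given a quench history ending in $r$, split the set of moves it uses into clusters, joining moves at distance at most $4$. Any move that is unstable during the history is adjacent to exactly one cluster, and moves adjacent to different clusters are at distance at least $3$. Thus $E(y)-E(r)$, $U_\tau(y)$ and the total downward rate are all sums over clusters.

The probability density of a history is the product of its firing rates times the exponential of minus the time integral of the total rate. It therefore factorizes over clusters, and

$$Z(r)\le\prod_{\mathcal K}\,[1+\zeta(\mathcal K)].$$

Here $\zeta(\mathcal K)$ is the contribution to $Z(r)$ of the histories that use exactly the moves of the cluster $\mathcal K$.

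A history using only the move $i$ has a single step and starts from $r^i$. Its contribution is precisely the $i$-th term of eq. (13). This is the cancellation between heating and quench.

A history using $n\ge2$ distinct moves ends with some $i\in V(r)$ and has Boltzmann factor at most $\delta_i\delta^{n-1}$. At most $z^{8n}$ clusters of size $n$ contain $i$. Each admits at most $2^{zn}$ starting configurations: the initial state of a site is fixed by the first move that covers it, so it suffices to specify which of each adjacent pair fires first. Summing the geometric series,

$$\ln Z(r)\le G(r)+C\delta\,w(r). \tag{17}$$

On inherent states $D(\cdot|\mu)$ and $D(\cdot|\nu)$ differ by a constant, so eqs. (15)–(17) prove eq. (3). In the stationary state $p=p'=\pi$, and we conclude that

$$\Phi\le C\delta B. \tag{18}$$

We now derive eq. (2), taking $p=\pi$. For $t\le s\le1/\delta$, eqs. (8) and (18) give $B_t\le CB$. Then eq. (7) gives

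$$\int_0^s\Big(J_t+\sum_{\rm crowded}b\Big)dt\le C\delta Bs. \tag{19}$$

Put $f=\alpha_te^{U_t}/\mu$, and define on every link

$$\tilde\sigma=(\sqrt{ae^\psi}-\sqrt b)^2=c_i\,\mu(y)\,e^{-U_t(x)}\big(\sqrt{f(y)}-\sqrt{f(x)}\big)^2.$$

On isolated links $\tilde\sigma=\sigma$. On crowded links $\tilde\sigma\le C(\sigma+be^{-ct})$ for $t\ge1/2$. By eqs. (7), (9) and (18), $\int_{s/2}^s\sum\tilde\sigma\,dt\le C\delta B$. We can therefore fix a time $t_*\in[s/2,s]$ at which $\sum\tilde\sigma\le C\delta B/s$.

For a given rearrangement, let $\mathcal A$ be the set of configurations that show $\xi$ and have no unstable move whose window meets $\Lambda$. Define $\mathcal A'$ likewise from $\xi'$. The sequence of firings gives a bijection $x\mapsto x'$ from $\mathcal A$ to $\mathcal A'$. It satisfies $A(x)=A(x')$, and hence $U_{t_*}(x)=U_{t_*}(x')$.

Along the sequence $\mu$ stays at least $e^{-\beta h}\mu(x)$, and $U_{t_*}$ varies by at most $C_M$. At time $t_*$ the Cauchy–Schwarz inequality yields

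$$\Big[\sqrt{\alpha(x)}-e^{-\beta\varepsilon/2}\sqrt{\alpha(x')}\Big]^2=\mu(x)e^{-U(x)}\Big[\sqrt{f(x)}-\sqrt{f(x')}\Big]^2\le C_Me^{\beta h}\sum_{\rm steps}\tilde\sigma.$$

When we sum over $x\in\mathcal A$ and over the family, each link occurs at most $M^2$ times. The triangle inequality for the Euclidean norm then gives

$$\sum_{\rm family}\Big[\sqrt{\alpha_{t_*}(\mathcal A)}-e^{-\beta\varepsilon/2}\sqrt{\alpha_{t_*}(\mathcal A')}\Big]^2\le C_M\,\delta B\,\frac{e^{\beta h}}{s}. \tag{20}$$

The last step is to return from $t_*$ to time zero. Let $P(t)=\alpha_t(\mathcal A)$, so that $P(0)=\pi(\xi)$. Call a move *nearby* if it is adjacent to a move whose window meets $\Lambda$. There are at most $zM$ nearby moves, and only their links can have exactly one end in $\mathcal A$.

If that end is the upper one, the move's window misses $\Lambda$. The lower end then still shows $\xi$, so it must have an unstable move adjacent to the one fired, and the link is crowded. Using $a+b\le3b+2\sigma$, we find $|P'|\le3q+g$, where, summing over nearby links,

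$$q=\sum_{x\in\mathcal A}b\le zM\delta P,\qquad g=3\sum_{\rm crowded}b+2\sum\sigma.$$

Let $K=\int_0^sg\,dt$. The derivative of $\sqrt{P+K}$ is at most $\frac32\sqrt{zM\delta q}+g/(2\sqrt K)$ in absolute value, the second term being absent if $K=0$. Integrating,

$$\Big[\sqrt{P(t_*)}-\sqrt{P(0)}\Big]^2\le C_M\Big(\delta s\int_0^sq\,dt+K\Big).$$

Each move is nearby for at most $zM$ members of the family. By $B_t\le CB$ and eq. (19), the right side summed over the family is at most $C_M\delta Bs^2$. The same holds for $\mathcal A'$. Since $e^{-\beta\varepsilon/2}\le1$, combining these bounds with eq. (20) proves eq. (2).

The H-theorem also controls the distribution as a whole. Let $t_{LS}$ be the logarithmic Sobolev time of the dynamics at $T_\Gamma$ [17], that is, the smallest number such that $D(\alpha|\mu)\le t_{LS}\sum(\sqrt a-\sqrt b)^2$ for all distributions $\alpha$. *Then*

$$D(\pi|\nu)\le CB\Big[1+\frac{t_{LS}}{\tau}\big(\delta+e^{-c\tau/2}\big)\Big]. \tag{21}$$

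To see this, note that $(\sqrt a-\sqrt b)^2\le2\sigma+2be^{-2ct}$ on every link, and that $D(\alpha_t|\mu)$ decreases in time. Integration over $[\tau/2,\tau]$, with eqs. (9) and (18), gives

$$D(\alpha_\tau|\mu)\le CB\,\frac{t_{LS}}{\tau}\big(\delta+e^{-c\tau/2}\big).$$

The argument leading to eqs. (16) and (17), repeated with $U=0$, gives $D(\pi|\mu)\le D(\alpha_\tau|\mu)+CB$. Finally $D(\pi|\nu)\le D(\pi|\mu)$, which proves eq. (21).

For $\tau\ge(2/c)\ln(1/\delta)$, the relative entropy divided by $N$ is thus at most $C(\delta+\delta^2t_{LS}/\tau)$. It is small as soon as $\tau\gg\delta^2t_{LS}$, long before a single tap could equilibrate the system.

We next show that eq. (2) is optimal at fixed $\tau$. Take independent cells with four states $r,x,y,r'$ of energies $0,\ \Delta,\ 2\Delta,\ 2\Delta-h$, where $\Delta\le h\le2\Delta$. The downward moves are $x\to r$, $y\to x$ and $y\to r'$, all of rate $1$. The inherent states are $r$ and $r'$, and the rearrangement $r'\to r$ has barrier $h$ and $\varepsilon=2\Delta-h$.

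From $r'$ the top $y$ is reached in one step. From $r$ it takes two steps, both of which must occur before the tap ends. As $\delta\to0$, the transition probabilities per tap are therefore, up to factors $1+O(\delta)$,

$$W_{r'r}=\tfrac12\,e^{-\beta h}\,\tau,\qquad W_{rr'}=\tfrac12\,\delta^2\int_0^\tau(1-e^{-t})\,dt.$$

It follows that

$$\frac{\pi(r')}{\pi(r)}=[\kappa+o(1)]\,e^{-\beta\varepsilon},\qquad \kappa=1-\frac{1-e^{-\tau}}{\tau}<1. \tag{22}$$

Each cell contributes $[(1-\sqrt\kappa)^2+o(1)]\,\pi(r)\,\delta^2e^{\beta h}$ to the left side of eq. (2), with $\pi(r)\ge1/2$. The bound is thus attained up to a constant for every $h$ in $[\Delta,2\Delta]$. At $h=2\Delta$, two inherent states of equal energy keep different probabilities however gentle the tap is, and no value of $T_{conf}$ describes them.

Three examples illustrate the use of eq. (2). First, let grains under gravity occupy the pockets of a lattice, at most one per pocket. A grain hops to an empty neighbouring pocket through a perched state, which blocks both pockets and lies $\Delta$ above the higher one. Then $\nu$ is the canonical Fermi distribution, which underlies the Fermi–Dirac profile of Ref. [2].

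Keep the gravitational energy per lattice spacing of order $T_\Gamma$ while $\delta\to0$. Any exchange of a grain and a vacancy within a fixed region has $e^{\beta h}=O(1/\delta)$. The Fermi weights therefore hold with squared error $O(\delta)$ per site for all $\tau\ge1$. If a finite-range interaction of order $T_\Gamma$ is added, the same bound holds for the interacting weights, even at phase coexistence.

Second, consider the facilitated model [10,15] on a torus in any dimension. A hole costs energy $\Delta$ and can be created or filled only next to another hole. If $\rho$ is the stationary hole density, then $B\le CN\rho\delta$. Let $\xi$ contain just two non-adjacent holes, well inside a fixed box, and let $\xi'$ contain only one of them.

One hole can walk to the other and merge with it, so $h=\varepsilon=\Delta$. Applied to the translates, eq. (2) gives

$$\Big[\sqrt{\pi(\xi)}-\sqrt{\delta\,\pi(\xi')}\Big]^2\le C_M\,\rho\delta\,(s^{-1}+\delta s^2).$$

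Let $\delta\to0$ and $\tau\to\infty$ arbitrarily slowly, and choose $s=\min(\tau,\delta^{-1/3})$. Then $\pi(\xi)=\delta\,\pi(\xi')+o(\rho\delta)$. The bound thus resolves Edwards' pair correlation even among dilute defects.

Third, consider adsorption and desorption of dimers on an even torus in any dimension, with energy $-\Delta$ per dimer. Let $\delta\to0$, $N\to\infty$ and $\tau\to\infty$, at arbitrary relative speeds. Two empty sites joined by a path of alternately empty and occupied edges can be filled by shifting the dimers along it one at a time, with $h=\varepsilon=\Delta$. By eq. (2), such paths of length at most $L$ have vanishing density for each fixed $L$.

Superposing a configuration on a perfect dimer covering pairs all its empty sites by disjoint alternating paths. Those longer than $L$ have density at most $1/L$, so the density of empty sites tends to zero.

Two coverings that differ in a finite region differ along alternating loops. A loop is switched by removing two consecutive dimers, placing one between them, shifting the others in turn and filling the last gap. This has $h=2\Delta$ and $\varepsilon=0$, and the error in eq. (2) vanishes because $\tau\to\infty$. Every local limit of $\pi$ is therefore a uniform Gibbs measure on dimer coverings, which is Edwards' flat measure for this model.

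In conclusion, for lattice models with an energy gap, the distribution postulated in Ref. [2] follows from the tap dynamics, with $T_{conf}=T_\Gamma$ and errors bounded uniformly in the volume. The H-theorem (3) takes the place of the detailed balance assumed there. At fixed duration the general range of validity ends exactly at barriers of twice the gap. We do not claim that the dependence on $\tau$ for long taps is optimal. The proof does not cover strong taps, non-thermal taps or moves of zero energy cost, three situations in which deviations from Edwards' measure have been observed [7,9].

**References**

[1] S. F. Edwards and R. B. S. Oakeshott, Physica A **157**, 1080 (1989).

[2] A. Coniglio and M. Nicodemi, Physica A **296**, 451 (2001).

[3] F. H. Stillinger and T. A. Weber, Phys. Rev. A **25**, 978 (1982).

[4] A. Barrat, J. Kurchan, V. Loreto and M. Sellitto, Phys. Rev. Lett. **85**, 5034 (2000); A. Fierro, M. Nicodemi and A. Coniglio, cond-mat/0206275.

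[5] S. Martiniani, K. J. Schrenk, K. Ramola, B. Chakraborty and D. Frenkel, Nature Phys. **13**, 848 (2017); Y. Yuan *et al.*, Phys. Rev. Lett. **127**, 018002 (2021).

[6] A. Baule, F. Morone, H. J. Herrmann and H. A. Makse, Rev. Mod. Phys. **90**, 015006 (2018).

[7] J. Berg, S. Franz and M. Sellitto, Eur. Phys. J. B **26**, 349 (2002).

[8] A. Lefèvre, cond-mat/0202376.

[9] G. De Smedt, C. Godrèche and J. M. Luck, Eur. Phys. J. B **27**, 363 (2002).

[10] J. J. Brey, A. Prados and B. Sánchez-Rey, Phys. Rev. E **60**, 5685 (1999); Physica A **275**, 310 (2000).

[11] A. Prados and J. J. Brey, cond-mat/0207049; J. J. Brey and A. Prados, cond-mat/0310722.

[12] R. Holley, Commun. Math. Phys. **23**, 87 (1971).

[13] H.-T. Yau, Lett. Math. Phys. **22**, 63 (1991).

[14] E. Caglioti, V. Loreto, H. J. Herrmann and M. Nicodemi, Phys. Rev. Lett. **79**, 1575 (1997).

[15] G. H. Fredrickson and H. C. Andersen, Phys. Rev. Lett. **53**, 1244 (1984).

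[16] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).

[17] P. Diaconis and L. Saloff-Coste, Ann. Appl. Probab. **6**, 695 (1996).
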